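\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=5.6in,textheight=8.3in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\numberwithin{equation}{section}
\title[Forms with prescribed moduli]{The smallest norm of a matrix or multilinear form with prescribed moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine, up to constants independent of the dimensions, the smallest norm from $\ell_p$ to $\ell_q$ of a matrix whose entries have prescribed moduli, for all $1\le p,q\le\infty$. The formula extends to $d$-linear forms on $\ell_p$ for $p>d-1$, and it fails at $p=d-1$ when $d\ge3$. In the same range we find the expected norm of a Gaussian $d$-linear form with arbitrary variances.
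\end{abstract}
\maketitle

\section{Introduction}
Hardy and Littlewood \cite{HL} studied what the boundedness of a bilinear form on $\ell_p\times\ell_q$ implies about the size of its coefficients. To show that such inequalities are sharp one needs forms with large coefficients and small norm, and these are usually supplied by the Kahane--Salem--Zygmund inequality \cite{Kahane}. Bennett \cite{Bennett} found the order of the smallest $\ell_p^n\to\ell_q^m$ norm of a matrix of signs. See \cite{AR} for multilinear forms and \cite{NPRS} for the best constants. In these results all coefficients have the same modulus. The general problem is to decide which arrays of nonnegative numbers are the moduli of the coefficients of a bounded form.

The answer is known for operators on $\ell_2$. Lust-Piquard \cite{LP} showed that a matrix with rows and columns bounded in $\ell_2$ is dominated entrywise by the moduli of a bounded operator. For the adjacency matrix of a graph of degree $\Delta$, Bilu and Linial \cite{BL} found a signing of norm $O(\sqrt{\Delta\log^3\Delta})$. Marcus, Spielman and Srivastava \cite{MSS} obtained $2\sqrt{\Delta-1}$ for bipartite graphs; see \cite{Beiruty} for recent progress on general graphs. For arbitrary moduli, the theorem of Kyng, Luh and Song \cite{KLS} on signed sums of rank-one matrices gives a signing whose norm is comparable to the largest Euclidean norm of a row or column. These arguments are spectral.

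For other exponents the available estimates come from independent random coefficients. Adamczak, Prochno, Strzelecka and Strzelecki \cite{APSS} conjectured that the expected $\ell_p\to\ell_q$ norm of $(a_{ij}g_{ij})$, with $g_{ij}$ independent standard Gaussians, is comparable to $D_1+D_2+L_{p,q}$. Here $D_1,D_2$ are two square-function norms and $L_{p,q}$ is a logarithmic term, present only for $p\le q$. The spectral case is due to Lata\l a, van Handel and Youssef \cite{LVHY} and the range $p\le2\le q$ to Lata\l a and Strzelecka \cite{LS}. Pellegrino and Teixeira \cite{PT} recently completed the proof. For tensors, the Euclidean injective norm is treated in \cite{Boedihardjo,DW,LL}, and $\ell_p$ estimates with logarithmic losses are given in \cite{BGJLR}. The term $D_1+D_2$ is a lower bound for every choice of signs, while $L_{p,q}$ comes from rare local fluctuations. We show that a suitable choice of signs removes all these fluctuations at once, for matrices and for a large class of multilinear forms.

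Fix $d\ge2$ and $p_1,\ldots,p_d\in[1,\infty]$, and put
\[
 \alpha_l=1/p_l,\qquad s=\alpha_1+\cdots+\alpha_d.
\]
Let $V$ be the disjoint union of nonempty finite sets $V_1,\ldots,V_d$. For $v\in V_l$ write $p_v=p_l$ and $\alpha_v=\alpha_l$. We regard $e\in V_1\times\cdots\times V_d$ as a $d$-element subset of $V$. Let $\BB$ be the set of $x\in\R^V$ whose restriction to each $V_l$ has $\ell_{p_l}$ norm at most one. For a real array $A=(a_e)$ define
\[
 w_e(x)=a_e\prod_{v\in e}x_v,\qquad
 \norm{A}=\sup_{x\in\BB}\Big|\sum_e w_e(x)\Big|.
\]
Thus $\norm A$ is the norm of a $d$-linear form on $\ell_{p_1}\times\cdots\times\ell_{p_d}$. The entrywise product is denoted by $A\circ\xi=(a_e\xi_e)$. Our basic quantity is
\begin{equation}\label{D}
 D(A)=\sup_{x\in\BB}\sum_{v\in V}t_v(x),\qquad
 t_v(x)=\Big(\sum_{e\ni v}w_e(x)^2\Big)^{1/2},
\end{equation}
which depends only on the moduli $|a_e|$. For matrices, the $t_v$ appear in van Handel's comparison process \cite{vH}. Throughout, $C$ denotes a constant depending only on $d$ and the exponents, and $\asymp$ means equivalence up to such constants.

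There is an elementary lower bound. Fix $x\in\BB$ and $k$, and take independent random signs $\eta_u$, $u\notin V_k$. Choosing the best signs on $V_k$ and applying Khintchine's inequality in each of the other $d-1$ variables, we get
\[
 \norm A\ge\sum_{v\in V_k}\Ex\Big|\sum_{e\ni v}w_e(x)\prod_{u\in e\setminus\{v\}}\eta_u\Big|
 \ge2^{-(d-1)/2}\sum_{v\in V_k}t_v(x).
\]
Hence, for all exponents and every choice of signs $\eps_e=\pm1$,
\begin{equation}\label{lower}
 D(A)\le d\,2^{(d-1)/2}\norm{A\circ\eps}.
\end{equation}

Random signs do not reverse \eqref{lower} when $s\ge1$ and all $p_l>1$. As in Seginer's example \cite{Seginer}, let $A$ be block diagonal, with $N$ blocks of side $n$ filled with ones. By H\"older's inequality, $D(A)$ equals its value for one block, which is $o(n^{d-s})$. But if $N$ is large, then with high probability some block receives only plus signs, and this block has norm $n^{d-s}$.

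We work under the hypothesis
\begin{equation}\label{H}
 \sum_{l\ne k}\frac1{p_l}<1\qquad\text{for every }k=1,\ldots,d.
\end{equation}
For $d=2$ it says that $p_1,p_2>1$. For equal exponents it says that $p>d-1$.

\begin{theorem}\label{signs}
If \eqref{H} holds, then for every real array $A$,
\[
 \min_{\eps_e=\pm1}\norm{A\circ\eps}\asymp D(A).
\]
\end{theorem}

Consequently \eqref{lower} is the strongest inequality of Hardy--Littlewood type in this range. If a functional $\mathcal N$ depends only on the moduli of the coefficients, then an inequality $\mathcal N(A)\le C\norm A$ holds for all $A$ if and only if an inequality $\mathcal N(A)\le C'D(A)$ does.

Let $g=(g_e)$ have independent standard Gaussian entries. For $I\subseteq V$ put
\begin{align*}
 \sigma(A;I)&=\sup\{\norm{w(x)}_2:x\in\BB,\ x_v=0\text{ for }v\in I\},\\
 L(A)&=\max_{r\in\mathbb N}\ \sqrt{\log(r+1)}\ \min_{|I|<r}\sigma(A;I).
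\end{align*}

\begin{theorem}\label{sub}
If $s<1$, then $\Ex\norm{A\circ g}\asymp D(A)$. The same holds with independent random signs in place of $g$.
\end{theorem}

\begin{theorem}\label{gauss}
If \eqref{H} holds, then $\Ex\norm{A\circ g}\asymp D(A)+L(A)$.
\end{theorem}

These two theorems are the multilinear form of the conjecture of \cite{APSS}. For $d=2$ they are known \cite{LVHY,LS,PT}, and we obtain a different proof. Indeed, for a matrix from $\ell_p$ to $\ell_q$, the quantity $\sigma(A;I)$ is the largest remaining entry if $p\le2\le q$, and is at most the largest $\ell_{2q/(2-q)}$ norm of a remaining column if $p\le q<2$. It follows that $L(A)\le CL_{p,q}$ for $p\le q$.

The strict inequality in \eqref{H} cannot be relaxed in Theorem~\ref{signs}.

\begin{theorem}\label{fail}
Let $d\ge3$ and $p_1=\cdots=p_d=d-1$. For every $M$ there is an array $A$ of zeros and ones such that $D(A)\le d$ and $\norm{A\circ\eps}\ge M$ for every choice of signs.
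\end{theorem}

For $d$-linear forms on $\ell_p$ with $d\ge3$, random signs therefore attain $D(A)$ if $p>d$. If $d-1<p\le d$, suitable signs attain it although random ones need not. At $p=d-1$ it may be out of reach of all signs. We do not determine the smallest norm for $1<p\le d-1$. For matrices there is no exceptional case.

\begin{corollary}\label{matrix}
Let $1\le p,q\le\infty$, and let $q',p'$ be the conjugate exponents. For every real $m\times n$ matrix $A$,
\[
 \min_{\eps_{ij}=\pm1}\norm{(\eps_{ij}a_{ij})}_{p\to q}\asymp
 \norm{A\circ A}_{p/2\to q/2}^{1/2}+\norm{(A\circ A)^t}_{q'/2\to p'/2}^{1/2}.
\]
\end{corollary}

The right-hand side is the sum $D_1+D_2$ of \cite{APSS}. The case $q<p$ follows from \cite{PT}, and the case $p=q=2$ from \cite{KLS}. To our knowledge all other cases with $1<p\le q<\infty$ are new.

Call an array indexed by $\mathbb N^d$ bounded if its sections $A_N$, indexed by $\{1,\ldots,N\}^d$, have uniformly bounded norms.

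\begin{corollary}\label{infinite}
Assume that $d=2$ or that \eqref{H} holds. A nonnegative array $A$ indexed by $\mathbb N^d$ is the array of moduli of a bounded real array if and only if $\sup_ND(A_N)<\infty$.
\end{corollary}

The proofs rest on two estimates. Lemma~\ref{poly} says that on any set of $N$ vertices the random form is at most $C\sqrt N\norm{w(x)}_2$, simultaneously for all $x$ and whatever the sizes of the $a_e$. Its proof compares a supremum with a moment through the dimension of a space of polynomials, an idea used by Barvinok \cite{Barvinok} and by Dartois and McKenna \cite{DM}. It then remains to describe the vertices on which $x$ is large at a bounded cost per vertex. For $s<1$ a change of density does this; such a factorization, going back to Maurey \cite{Maurey}, is also the starting point in \cite{PT}. For $s\ge1$, the counting of connected sets used in \cite{BL,LS,PT} costs the logarithm of a degree per vertex. Lemma~\ref{container} removes this loss with a sequence of containers, in the sense of \cite{KW,BMS,ST}, each determined by a small sample. The resulting description is local, so that the Lov\'asz local lemma can be applied, as it was in \cite{BL}. No spectral argument is used.

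\section{Proof of Theorem \ref{sub}}
\subsection{Probabilistic notation and estimates}
We assume $A\ne0$, call the elements of $E=\{e:a_e\ne0\}$ edges, and call the elements of $V$ vertices. For $P\subseteq E$ let $V(P)$ be the union of the edges of $P$, and put
\[
 \norm{w(x)}_P=\Big(\sum_{e\in P}w_e(x)^2\Big)^{1/2}.
\]
For $U\subseteq V$ let $E[U]$ be the set of edges contained in $U$. Let $Y_P(\xi)$ be the least constant such that
\[
 \Big|\sum_{e\in P}\xi_ew_e(x)\Big|\le Y_P(\xi)\norm{w(x)}_P\qquad\text{for all }x\in\R^V.
\]
This is a seminorm in $\xi$. Conditioning on the signs of $g$ and applying Jensen's inequality, we have for any seminorm $f$, independent random signs $\eps$, and $r\ge1$,
\begin{equation}\label{jensen}
 \Ex f(\eps)^r\le(\pi/2)^{r/2}\,\Ex f(g)^r.
\end{equation}
With \eqref{lower}, this gives the lower bounds in Theorem~\ref{sub} and reduces the upper bounds to the Gaussian one.

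\begin{lemma}\label{poly}
Let $\xi=g$, or let $\xi$ consist of independent random signs. There is a constant $C_0$, depending only on $d$, such that for $P\subseteq E$ and $u\ge\max\{1,|V(P)|\}$,
\[
 \prob\big(Y_P(\xi)^2>C_0u\big)\le\exp(-u).
\]
\end{lemma}
\begin{proof}
Let $P\ne\varnothing$, $N=|V(P)|$ and $r=\lceil u\rceil$. Regard $w(x)$ as a vector in $\R^P$. The map $x\mapsto w(x)^{\otimes r}$ is a homogeneous polynomial of degree $dr$ in $N$ variables, with values in the symmetric tensors. There are at most $2^{N+dr}$ monomials of this degree. Thus the span of the range has an orthonormal basis $(b_i)$ with at most $2^{N+dr}$ elements.

Let $\zeta=(g+\mathrm ig')/\sqrt2$, where $g'$ is an independent copy of $g$. The monomials $\zeta^\beta$ are orthogonal and $\Ex|\zeta^\beta|^2=\beta!$. Hence $\Ex|\langle\zeta^{\otimes r},b\rangle|^2=r!\norm b_2^2$ for every symmetric tensor $b$. If $\norm{w(x)}_P=1$, then $w(x)^{\otimes r}$ is a unit vector in the span of the $b_i$, and
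\[
 |\langle g,w(x)\rangle|^{2r}\le2^r|\langle\zeta^{\otimes r},w(x)^{\otimes r}\rangle|^2
 \le2^r\sum_i|\langle\zeta^{\otimes r},b_i\rangle|^2.
\]
The right-hand side does not depend on $x$. Using \eqref{jensen} and $N\le r$, we obtain in both cases
\[
 \Ex Y_P(\xi)^{2r}\le\pi^r\,r!\,2^{N+dr}\le(2^{d+1}\pi r)^r.
\]
Markov's inequality and $u\le r\le2u$ finish the proof.
\end{proof}

Suppose that $(P_i,u_i)$ is a countable family with $u_i\ge\max\{1,|V(P_i)|\}$ and $\sum_i\exp(-u_i)\le C$. Then
\begin{equation}\label{union}
 \Theta=\sup_i\frac{Y_{P_i}(g)}{\sqrt{u_i}}\qquad\text{satisfies}\qquad\Ex\Theta\le C.
\end{equation}
Indeed, $\prob(\Theta^2>C_0(1+z))\le\sum_i\exp(-u_i(1+z))\le C\exp(-z)$ for $z\ge0$.

\subsection{A change of density}
For $m\in[0,\infty)^V$ write $|m|=\sum_vm_v$ and $m^\alpha=(m_v^{\alpha_v})_v$, with $0^0=1$. Note that $m^\alpha\in\BB$ if $|m|\le1$. Each function $m\mapsto t_v(m^\alpha)$ is continuous, nondecreasing and homogeneous of degree $s$.

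\begin{lemma}\label{density}
Let $s<1$ and $D(A)=1$. There are $\omega_v>0$ with $\sum_v\omega_v\le2$ such that
\[
 \sum_vt_v(x)\log_+\frac{t_v(x)}{\omega_v}\le C\qquad(x\in\BB).
\]
\end{lemma}
\begin{proof}
Put $\Phi(m)=\sum_vt_v(m^\alpha)$. Since $\Phi(m)\le|m|^s$ for $m\ne0$, the function $\Phi(m)-|m|$ attains its maximum at some $m_*$. The maximum is nonnegative, so $|m_*|\le1$. Put $\omega_v=t_v(m_*^\alpha)+1/|V|$. Then $\sum_v\omega_v\le2$.

Given $x\in\BB$, choose $m$ with $|m|\le d$ and $|x_v|\le m_v^{\alpha_v}$ for all $v$. For $\eta>0$, the value of $t_v$ at $(m_*+\eta m)^\alpha$ is at least $\max\{t_v(m_*^\alpha),\eta^st_v(x)\}$. By maximality,
\[
 \sum_v(\eta^st_v(x)-\omega_v)_+\le\Phi(m_*+\eta m)-\Phi(m_*)\le\eta d.
\]
Taking $\eta=2^{-i}$ with $i\ge0$ gives $\sum_v(t_v(x)-2^i\omega_v)_+\le d\,2^{-(1-s)i}$. Now sum over $i$, and use $\sum_{i\ge0}(t-2^i\omega)_+\ge\frac t2(\log_2(t/\omega)-1)$ together with $\sum_vt_v(x)\le1$.
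\end{proof}

\subsection{The Gaussian estimate}
Normalize $D(A)=1$, take $\omega$ from Lemma~\ref{density}, and put $\pi_{kv}=\min\{1,2^k\omega_v\}^2$. With each $k\ge1$ and each pair $U'\subseteq U\subseteq V$ associate the edge set $E[U]\setminus E[U']$ and the number
\[
 u_k(U)=k+|U|+2\sum_{v\in V}\pi_{kv}+\sum_{v\in U}\log\frac1{\pi_{kv}}.
\]
For fixed $k$,
\[
 \sum_{U'\subseteq U}\exp(-u_k(U))\le\exp\Big(-k-2\sum_v\pi_{kv}\Big)\prod_v(1+2\pi_{kv})\le\exp(-k).
\]
So \eqref{union} applies to this family.

Fix $x\in\BB$, write $t_v=t_v(x)$, and let $U_k=\{v:t_v>2^{-k}\}$. Then $U_0=\varnothing$. The disjoint sets $P_k=E[U_k]\setminus E[U_{k-1}]$ cover all edges with $w_e(x)\ne0$. Therefore
\[
 \Big|\sum_eg_ew_e(x)\Big|\le\Theta\sum_{k\ge1}\Big(2^{-k}u_k(U_k)+2^k\norm{w(x)}_{P_k}^2\Big).
\]
Every edge of $P_k$ has a vertex outside $U_{k-1}$, so
\[
 \sum_k2^k\norm{w(x)}_{P_k}^2\le\sum_vt_v^2\sum_{k:\,t_v\le2^{1-k}}2^k\le4\sum_vt_v\le4.
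\]
Moreover, $\sum_k2^{-k}\pi_{kv}\le C\omega_v$ and
\[
 \sum_{k:\,v\in U_k}2^{-k}\Big(1+\log\frac1{\pi_{kv}}\Big)\le2t_v\Big(1+2\log_+\frac{t_v}{\omega_v}\Big).
\]
By Lemma~\ref{density}, $\sum_k2^{-k}u_k(U_k)\le C$. Hence $\norm{A\circ g}\le C\Theta$, which proves Theorem~\ref{sub}.\qed

\section{Proof of Theorems \ref{signs} and \ref{gauss}}
For $s<1$, Theorem~\ref{signs} and the upper bound in Theorem~\ref{gauss} follow from Theorem~\ref{sub}. Except in Subsection~\ref{sec:lower}, we now assume \eqref{H} and $s\ge1$. Then all $p_l$ are finite, $s<2$, and
\[
 \gamma=1-\max_k(s-\alpha_k)>0.
\]
Normalize $D(A)=1/2$. In particular $|a_e|\le1$.

\subsection{Neighborhoods and a majorant}
Put $b=d+3$ and partition $E$ into the sets
\[
 E_j=\{e:2^{-b(j+1)}<|a_e|\le2^{-bj}\},\qquad0\le j\le J.
\]
For $U\subseteq V$ let $N_j(U)$ be the union of $U$ and all edges of $E_j$ that meet $U$. We claim that
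\begin{equation}\label{degree}
 |N_j(\{v\})|\le\Delta_j:=d\,2^{b(j+1)/\gamma}\qquad(v\in V).
\end{equation}
Let $v\in V_k$ lie on an edge of $E_j$, and put $n=\max_{l\ne k}|N_j(\{v\})\cap V_l|$. Define $x\in\BB$ by $x_v=1$, $x_u=n^{-\alpha_u}$ for the other vertices $u$ of $N_j(\{v\})$, and $x_u=0$ elsewhere. Each of these other vertices has $t_u(x)\ge2^{-b(j+1)}n^{\gamma-1}$. Hence $2^{-b(j+1)}n^\gamma\le D(A)$, and \eqref{degree} follows.

The next lemma is the usual iterative construction of a Schur test vector.

\begin{lemma}\label{majorant}
For every $x\in\BB$ there is $m\in(0,1]^V$ with
\begin{equation}\label{super}
 |m|\le1,\qquad t_v(m^\alpha)\le m_v\quad(v\in V),
\end{equation}
and $|x_v|\le(4dm_v)^{\alpha_v}$ for all $v$.
\end{lemma}
\begin{proof}
Put $m^{(0)}_v=|x_v|^{p_v}/(4d)+1/(4|V|)$ and $m^{(i+1)}_v=m^{(0)}_v+t_v((m^{(i)})^\alpha)$. Since $|m^{(0)}|\le1/2$ and $D(A)=1/2$, induction shows that the sequence increases and that $|m^{(i)}|\le1$. Its limit has the required properties.
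\end{proof}

Given a vector $m\in(0,1]^V$ satisfying \eqref{super} and a number $0<\delta\le1$, we use the notation
\begin{equation}\label{notation}
\begin{gathered}
 w_e=|w_e(m^\alpha)|,\qquad W(P)=\sum_{e\in P}w_e^2,\qquad h_v=m_v/\delta,\\
 U=\{v:h_v>1\},\qquad\beta=\sum_v\min\{h_v^2,h_v^{1/2}\}.
\end{gathered}
\end{equation}
We call $W(P)$ the weight of $P$. Note that $|U|\le\beta$ and $w_e=\delta^s|a_e|\prod_{v\in e}h_v^{\alpha_v}$.

\subsection{Containers}
A \emph{fingerprint} is a set $S\subseteq V$ together with a function $n:S\to\{0,1,2,\ldots\}$. Given a fingerprint, put
\[
 \widehat w_e=|a_e|\prod_{u\in e\cap S}2^{\alpha_un(u)}.
\]
Let $G\subseteq E$ and $\lambda>0$. Call $Z\subseteq V\setminus S$ \emph{stable} if every $v\in Z$ satisfies
\begin{equation}\label{stable}
 \sum\big\{\widehat w_e^{\,2}:e\in G,\ v\in e\subseteq Z\cup S,\ e\cap S\ne\varnothing\big\}\ge\lambda.
\end{equation}
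A union of stable sets is stable, so there is a largest stable set $Z_\lambda$. It decreases as $\lambda$ increases. The \emph{container} is
\[
 \Gamma(G,S,n,\lambda)=G\cap E[Z_\lambda\cup S].
\]
Its definition does not involve $m$ or $\delta$. It is empty if $S$ is empty.

\begin{lemma}\label{container}
Use the notation \eqref{notation}. Let $j\ge0$, $K=2^j$, and let $G\subseteq E$ satisfy $|a_e|\le K^{-b}$ for all $e\in G$. There are a fingerprint $(S,n)$ with $S\subseteq U$ and a number $\lambda>0$ such that $F=\Gamma(G,S,n,\lambda)$ satisfies
\begin{align}
 W\big((G\cap E[U])\setminus F\big)&\le\delta^2\beta/K,\label{c1}\\
 |V(F)|&\le CK^{7/\gamma}\beta,\label{c2}\\
 \sum_{u\in S}\big((j+1)^2+n(u)\big)&\le CK^{-1/4}\beta.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
Start with $G\cap E[U]$. As long as there is a vertex whose remaining edges have total weight in $(0,\delta^2/K)$, delete these edges. Let $R$ be the set that is left. The deleted weight is at most $\delta^2|U|/K$, and the edges of $R$ through any $v\in V(R)$ have weight at least $\delta^2/K$.

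\smallskip
\noindent\emph{Choice of the fingerprint.}
Let $U_+=\{v:h_v>K\}$ and $\tau=\delta^2/(2K^3)$. Let $S_0$ contain each vertex of $U$ independently with probability $1/K$. Call $v\in V(R)\setminus U_+$ \emph{bad} if the edges of $R$ that contain $v$ and meet $U_+\cup S_0$ have weight less than $\tau/(2d)$. We show that
\begin{equation}\label{bad}
 \prob(v\text{ is bad})\le8/K.
\end{equation}
We may assume that $K\ge2$ and that the edges of $R$ through $v$ which meet $U_+$ have weight less than $\tau$. Then those which avoid $U_+$ have weight at least $\delta^2/(2K)$. Each of them satisfies $w_e\le\delta^sK^{s-b}\le\delta K^{2-b}$.

For $u\ne v$ let $c_u$ be the weight of the edges of $R$ containing both $u$ and $v$. Put $H=\{u:c_u\ge\tau\}$. We claim that
\begin{equation}\label{spread}
 \sum_{u\ne v}\min\{1,c_u/\tau\}\ge K^2/2.
\end{equation}
This is clear if $|H|\ge K^2$. Otherwise, the edges of $R$ through $v$ that avoid $U_+$ and lie in $H\cup\{v\}$ have weight at most
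\[
 K^{2(d-1)}\delta^2K^{4-2b}=\delta^2K^{-4}\le\delta^2/(4K).
\]
Hence the edges of $R$ through $v$ that have a vertex outside $H\cup\{v\}$ have weight at least $\delta^2/(4K)=K^2\tau/2$. This gives \eqref{spread}.

The variable $X=\sum_{u\in S_0\setminus\{v\}}\min\{1,c_u/\tau\}$ is a sum of independent terms with values in $[0,1]$. By \eqref{spread}, $\Ex X\ge K/2\ge1$. Chebyshev's inequality gives $\prob(X<1/2)\le4/\Ex X\le8/K$. The edges of $R$ through $v$ that meet $S_0$ have weight at least $\tau X/d$. This proves \eqref{bad}.

Fix an outcome for which $|S_0|$ plus the number of bad vertices is at most $9|U|/K$. Let $S$ be the union of $U_+$, $S_0$ and the set of bad vertices. For $u\in S$ define $n(u)$ by $2^{n(u)}<h_u\le2^{n(u)+1}$. If $u\in S\setminus U_+$, then $n(u)\le j$. If $u\in U_+$, then
\[
 (j+1)^2+n(u)\le Ch_u^{1/4}\le CK^{-1/4}h_u^{1/2}.
\]
Summing these estimates gives \eqref{c3}.

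\smallskip
\noindent\emph{The container includes $R$.}
Put
\[
 \lambda=\frac{\tau}{2d\,\delta^{2s}(2K)^4}=\frac{\delta^{2-2s}}{64dK^7}.
\]
Since $U_+\subseteq S$, every $e\in R$ satisfies $w_e\le\delta^s(2K)^2\widehat w_e$. No vertex of $V(R)\setminus S$ is bad, so this set is stable. Thus $R\subseteq F$, which gives \eqref{c1}.

\smallskip
\noindent\emph{The size of the container.}
If $Z_\lambda\ne\varnothing$, choose $v\in Z_\lambda$ with the smallest value $\eta=h_v>0$, and suppose that $\eta\le1$. Each edge counted in \eqref{stable} for $v$ and $Z_\lambda$ meets $S$. The numbers $\alpha_u$ over its vertices outside $S$ therefore add up to at most $1-\gamma$, and $w_e\ge\delta^s\eta^{1-\gamma}\widehat w_e$. By \eqref{super},
\[
 \delta^2\eta^2=m_v^2\ge\sum_{e\ni v}w_e^2\ge\delta^{2s}\eta^{2-2\gamma}\lambda
 =\frac{\delta^2\eta^{2-2\gamma}}{64dK^7}.
\]
So every $u\in Z_\lambda\cup S$ has $h_u^2\ge(64dK^7)^{-1/\gamma}$. This proves \eqref{c2}.
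\end{proof}

\subsection{Counting containers locally}
Consider a countable family of \emph{objects} $o$, each with a nonempty \emph{territory} $T(o)\subseteq V$ and a number $\nu(o)\ge0$. Two objects are adjacent if their territories meet. A \emph{cluster} $\CC$ is a finite nonempty connected set of objects, and $T(\CC)$ is the union of their territories. The following estimate is of Koteck\'y--Preiss type \cite{KP}.

\begin{lemma}\label{cluster}
Suppose that $\sum_{o:\,v\in T(o)}\nu(o)\le\theta$ for every $v$. Put
\[
 z(\CC)=\prod_{o\in\CC}\nu(o)\exp(-\theta|T(o)|).
\]
Then $\sum_{\CC:\,v\in T(\CC)}z(\CC)\le\theta$ for every $v$.
\end{lemma}
\begin{proof}
Let $\Sigma_r(v)$ be the sum restricted to clusters of at most $r$ objects. Then $\Sigma_0=0$. Assume that $\Sigma_r\le\theta$ on $V$. From a cluster counted in $\Sigma_{r+1}(v)$ remove an object $o$ with $v\in T(o)$. The remaining components have disjoint territories, each of which meets $T(o)$. They can thus be assigned to distinct vertices of $T(o)$, and
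\[
 \Sigma_{r+1}(v)\le\sum_{o:\,v\in T(o)}\nu(o)\exp(-\theta|T(o)|)\prod_{u\in T(o)}(1+\Sigma_r(u))\le\theta.\qedhere
\]
\end{proof}

A \emph{code} is a function $\mu$ from the nonempty subsets of $E$ to $[0,1]$. Its \emph{load} is $\max_v\sum_{P:\,v\in V(P)}\mu(P)$. The \emph{length} of $F\subseteq E$ is
\[
 \ell_\mu(F)=\min\sum_i\log\frac1{\mu(P_i)}\in[0,\infty],
\]
where the minimum is over partitions of $F$ into sets $P_i$ with pairwise disjoint vertex sets. We put $\ell_\mu(\varnothing)=0$. Choose $\kappa\ge4$, depending only on $d$ and the exponents, such that the numbers $\theta_j=2^{-\kappa(j+1)^2}$ satisfy
\[
 \theta_j\Delta_j^2\le1,\qquad\theta_{j+1}\Delta_j\le\theta_j/2\qquad(j\ge0).
\]

\begin{lemma}\label{code}
There are codes $\mu_0,\ldots,\mu_{J+1}$, depending only on $A$, such that $\mu_j$ has load at most $\theta_j$ and the following holds. If $j\le J$, $F'\subseteq E$ and $F=\Gamma(F'\cup E_j,S,n,\lambda)$, then
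\[
 \ell_{\mu_j}(F)\le\ell_{\mu_{j+1}}(F')+2\theta_j\Delta_j|V(F')|+C\sum_{u\in S}\big((j+1)^2+n(u)\big).
\]
\end{lemma}
\begin{proof}
Put $\mu_{J+1}=0$, and suppose that $\mu_{j+1}$ has been constructed. We use two kinds of objects.
\begin{itemize}
\item A \emph{piece} is a nonempty set $P\subseteq E$. It has $Q(P)=V(P)$ and $\nu(P)=\mu_{j+1}(P)$.
\item A \emph{mark} is a pair $(u,i)$ with $u\in V$ and $i\ge0$ an integer. It has $Q(u,i)=N_j(\{u\})$ and $\nu(u,i)=\theta_j\Delta_j^{-2}2^{-i-2}$.
\end{itemize}
In both cases the territory is $T(o)=N_j(Q(o))$. By \eqref{degree}, the hypothesis of Lemma~\ref{cluster} holds with $\theta=\theta_j$, each kind contributing at most $\theta_j/2$.

Let $\CC$ be a cluster whose marks are at distinct vertices. Its marks form a fingerprint $(S_\CC,n_\CC)$. Let $G_\CC$ be the union of $E_j$ and the pieces of $\CC$, and put $Q(\CC)=\bigcup_{o\in\CC}Q(o)$. Call the sets $\Gamma(G_\CC,S_\CC,n_\CC,\lambda)$, $\lambda>0$, the \emph{outputs} of $\CC$. A vertex of a stable set lies on an edge of $G_\CC$ that meets $S_\CC$, so it belongs to $Q(\CC)$. Thus all outputs have their vertices in $Q(\CC)\subseteq T(\CC)$. Since the sets $Z_\lambda$ form a chain, there are at most $|T(\CC)|+1$ outputs. For nonempty $F$ define
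\[
 \mu_j(F)=\sup\Big\{\frac{z(\CC)}{|T(\CC)|+1}:F\text{ is an output of }\CC\Big\},
\]
with $\sup\varnothing=0$. By Lemma~\ref{cluster}, $\mu_j$ has load at most $\theta_j$.

Now let $F=\Gamma(G,S,n,\lambda)$ with $G=F'\cup E_j$. Take the pieces of an optimal partition of $F'$ together with the marks $(u,n(u))$, $u\in S$. Split this set of objects into connected components $\CC$. Their territories are disjoint. As above, $S$ and every stable set lie in $Q=\bigcup_\CC Q(\CC)$.

Suppose that $e\in G$ is contained in $Q$ and meets $Q(\CC)$. Then $e\in G_\CC$ and $e\subseteq Q(\CC)$. Indeed, if $e\in F'$, then the piece containing $e$ belongs to $\CC$. If $e\in E_j$, then $e\subseteq T(\CC)$, and $T(\CC)\cap Q=Q(\CC)$. It follows that $Z\subseteq Q\setminus S$ is stable if and only if each $Z\cap Q(\CC)$ is stable for the data of $\CC$. Hence $F$ is the vertex-disjoint union of the outputs of the components at the value $\lambda$.

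A component without marks has empty output. For the others, of which there are at most $|S|$, we use $\log(|T(\CC)|+1)\le\log(1/\theta_j)+\theta_j|T(\CC)|$. This gives
\[
 \ell_{\mu_j}(F)\le\sum_o\Big(\log\frac1{\nu(o)}+2\theta_j|T(o)|\Big)+|S|\log\frac1{\theta_j},
\]
where $o$ runs over the chosen objects. A piece has $|T(P)|\le\Delta_j|V(P)|$, and a mark has $\theta_j|T(o)|\le1$. The lemma follows.
\end{proof}

\begin{proposition}\label{cover}
In the notation \eqref{notation}, there is $F\subseteq E$ such that
\[
 |V(F)|+\ell_{\mu_0}(F)\le C\beta,\qquad W(E\setminus F)\le3\delta^2\beta.
\]
If $U=\varnothing$, then $F=\varnothing$.
\end{proposition}
\begin{proof}
Put $F_{J+1}=\varnothing$. For $j=J,\ldots,0$ let $F_j$ be the container given by Lemma~\ref{container} for $G_j=F_{j+1}\cup E_j$. This is allowed, since $G_j\subseteq\bigcup_{i\ge j}E_i$. Take $F=F_0$. By \eqref{c2}, $|V(F)|\le C\beta$. By Lemma~\ref{code}, \eqref{c2} and \eqref{c3},
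\[
 \ell_{\mu_0}(F)\le C\beta\sum_{j\ge0}\big(\theta_j\Delta_j2^{7j/\gamma}+2^{-j/4}\big)\le C\beta.
\]
An edge of $E[U]\setminus F$ belongs to $G_j\setminus F_j$ for some $j$. By \eqref{c1}, these edges have weight at most $2\delta^2\beta$. By \eqref{super}, the edges not contained in $U$ have weight at most $\sum_{v\notin U}m_v^2\le\delta^2\beta$. If $U=\varnothing$, all the fingerprints are empty.
\end{proof}

\subsection{Decomposition of a vector}\label{sec:decomp}
We use one more family of objects. They are the pairs $(P,i)$ with $\mu_0(P)>0$ and $i\ge0$ an integer, with territory $V(P)$. For a cluster $\CC$ of such objects define
\begin{gather*}
 c(\CC)=\sum_{(P,i)\in\CC}\Big(|V(P)|+\log\frac1{\mu_0(P)}+i+1\Big),\\
 F(\CC)=\bigcup_{(P,i)\in\CC}P,\qquad
 F^+(\CC)=F(\CC)\setminus\bigcup_{(P,i)\in\CC,\ i\ge1}P.
\end{gather*}
Then $|T(\CC)|\le c(\CC)$. Lemma~\ref{cluster}, with $\nu(P,i)=2^{-i-1}\mu_0(P)$ and $\theta=\theta_0\le1/16$, gives
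\begin{equation}\label{load}
 \sum_{\CC:\,v\in T(\CC)}\exp(-c(\CC))\le\frac1{16}\qquad(v\in V).
\end{equation}
This family of clusters depends only on $A$.

Fix $x\in\BB$ and take $m$ from Lemma~\ref{majorant}. For $k\ge0$ let $\beta_k$ and $F^k$ be the number $\beta$ and the set given by Proposition~\ref{cover} for $\delta=2^{-k}$. Then $F^0=\varnothing$, and
\begin{equation}\label{budget}
 \sum_{k\ge0}2^{-k}\beta_k=\sum_v\sum_{k\ge0}\min\{2^km_v^2,\,2^{-k/2}m_v^{1/2}\}\le C|m|\le C.
\end{equation}
In particular $W(E\setminus F^k)\to0$. All $w_e$ are positive, so $F^k=E$ for large $k$.

Let $\mathcal P_k$ be a partition of $F^k$ attaining $\ell_{\mu_0}(F^k)$. Let $\mathfrak C_k$ be the set of connected components of
\[
 \{(P,i):0\le i\le k,\ P\in\mathcal P_{k-i}\}.
\]
If $\CC\in\mathfrak C_k$, then $F^+(\CC)=F(\CC)\setminus\bigcup_{k'<k}F^{k'}$, because every earlier piece containing an edge of $F(\CC)$ occurs in $\CC$. Thus the sets $F^+(\CC)$, for $k\ge1$ and $\CC\in\mathfrak C_k$, are disjoint and cover $E$. Since $|\mathcal P_k|\le|V(F^k)|$, Proposition~\ref{cover} gives
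\[
 \sum_{\CC\in\mathfrak C_k}c(\CC)\le C\sum_{i=0}^k(i+1)\beta_{k-i},\qquad
 \sum_{\CC\in\mathfrak C_k}W(F^+(\CC))\le C4^{-k}\beta_{k-1}.
\]
Now use $|w_e(x)|\le Cw_e$, the inequality $\sqrt{cW}\le2^{-k}c+2^kW$, and \eqref{budget}. We obtain
\begin{equation}\label{key}
 \sum_{k\ge1}\sum_{\CC\in\mathfrak C_k}\sqrt{c(\CC)}\,\norm{w(x)}_{F^+(\CC)}\le C.
\end{equation}

\subsection{The choice of signs}
We recall the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. Let $\mathcal B_i$ be finitely many events, each determined by some members of a family of independent random variables. Suppose that $y_i\in[0,1)$ and $\prob(\mathcal B_i)\le y_i\prod(1-y_{i'})$, the product being over the other events that share a variable with $\mathcal B_i$. Then with positive probability none of the events occurs.

Take independent random signs $\eps_e$. For each cluster of Subsection~\ref{sec:decomp} put
\[
 \mathcal B_\CC=\{Y_{F^+(\CC)}(\eps)^2>2C_0c(\CC)\},\qquad y_\CC=\exp(-c(\CC)).
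\]
By Lemma~\ref{poly}, $\prob(\mathcal B_\CC)\le y_\CC^2$. Two of these events can share a variable only if the territories meet. By \eqref{load} and the inequality $1-y\ge\exp(-2y)$ for $0\le y\le1/2$,
\[
 \prod_{\CC':\,T(\CC')\cap T(\CC)\ne\varnothing}(1-y_{\CC'})\ge\exp(-|T(\CC)|/8)\ge y_\CC.
\]
So every finite family of these events can be avoided. There are only finitely many signings, hence one signing $\eps$ avoids them all. For this signing and any $x\in\BB$,
\[
 \Big|\sum_e\eps_ew_e(x)\Big|\le\sum_{k\ge1}\sum_{\CC\in\mathfrak C_k}\sqrt{2C_0c(\CC)}\,\norm{w(x)}_{F^+(\CC)}\le C,
\]
by \eqref{key}. Together with \eqref{lower}, this proves Theorem~\ref{signs}.\qed

\subsection{The Gaussian upper estimate}
For $i\ge0$ choose $I_i\subseteq V$ such that
\[
 |I_i|<2^{2^i},\qquad\sigma(A;I_i)\le2^{1-i/2}L(A),
\]
taking $I_i=V$ for large $i$. For a cluster $\CC$, let $\iota(\CC)$ be the least $i$ such that $T(\CC)$ meets $I_i$. Put $u(\CC)=c(\CC)+2^{\iota(\CC)}$. By \eqref{load},
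\[
 \sum_\CC\exp(-u(\CC))\le\sum_{i\ge0}|I_i|\exp(-2^i)\le C.
\]
By \eqref{union} there is a random variable $\Theta$ with $\Ex\Theta\le C$ such that $Y_{F(\CC)}(g)$ and $Y_{F^+(\CC)}(g)$ are at most $\Theta\sqrt{u(\CC)}$ for all $\CC$.

Fix $x\in\BB$ and use the decomposition of Subsection~\ref{sec:decomp}. The map $(P,i)\mapsto(P,i+1)$ sends each member of $\mathfrak C_k$ into a member of $\mathfrak C_{k+1}$, which we call its parent. On passing to the parent, $c$ increases by at least one, the territory does not shrink, and $\iota$ does not increase. If $\CC\in\mathfrak C_k$ and $\CC'\in\mathfrak C_{k'}$ have intersecting territories and $k<k'$, then $\CC'$ is an ancestor of $\CC$. Hence $F(\CC)$ is the disjoint union of the sets $F^+$ of $\CC$ and its descendants.

Call $\CC$ \emph{large} if $c(\CC)\ge2^{\iota(\CC)}$, and \emph{small} otherwise. Parents of large components are large, and every component has a large ancestor. Let $\mathfrak M$ be the set of small components with a large parent. The members of $\mathfrak M$ have disjoint territories. Moreover, $E$ is the disjoint union of the sets $F^+(\CC)$ with $\CC$ large and the sets $F(\CC)$ with $\CC\in\mathfrak M$.

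For large components $u(\CC)\le2c(\CC)$. By \eqref{key}, their total contribution to $|\sum_eg_ew_e(x)|$ is at most $C\Theta$. If $\CC\in\mathfrak M$, then $i=\iota(\CC)\ge1$ and $u(\CC)\le2^{i+1}$. The territory avoids $I_{i-1}$. Put $m(\CC)=\sum_{v\in T(\CC)}m_v\le1$. By multilinearity, Lemma~\ref{majorant} and $s\ge1$,
\[
 \norm{w(x)}_{F(\CC)}\le\sigma(A;I_{i-1})\big(4d\,m(\CC)\big)^s\le C2^{-i/2}L(A)\,m(\CC).
\]
Since $\sum_{\CC\in\mathfrak M}m(\CC)\le1$, the members of $\mathfrak M$ contribute at most $C\Theta L(A)$. Thus $\norm{A\circ g}\le C\Theta(D(A)+L(A))$, which gives the upper bound in Theorem~\ref{gauss}.

\subsection{The Gaussian lower estimate}\label{sec:lower}
Here the exponents are arbitrary. Put $M=\Ex\norm{A\circ g}$ and $D=D(A)$. By \eqref{lower} and \eqref{jensen}, $D\le CM$. By Sudakov's inequality \cite[Theorem 3.18]{LT}, for every $\eta>0$ the set $\{w(x):x\in\BB\}$ contains a Euclidean $\eta$-net with at most $\exp(CM^2/\eta^2)$ points.

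For a point $w(y)$ of the net let $I(y)=\{v:t_v(y)>\eta^2/D\}$. Then $|I(y)|\le D^2/\eta^2$ and $\sum_{v\notin I(y)}t_v(y)^2\le\eta^2$. The union $I$ of these sets has at most $\exp(C_1M^2/\eta^2)$ elements, for some constant $C_1$. If $x\in\BB$ vanishes on $I$, then $w(x)$ is supported on the edges avoiding $I$. On these edges every net point has Euclidean norm at most $\eta$. Hence $\sigma(A;I)\le2\eta$.

For $r\ge3$, the choice $\eta^2=C_1M^2/\log(r-1)$ gives $|I|<r$ and
\[
 \sqrt{\log(r+1)}\,\sigma(A;I)\le CM.
\]
For $r\le2$ use $\sigma(A;\varnothing)\le D$. Therefore $L(A)\le CM$, and Theorem~\ref{gauss} is proved.\qed

\section{Proof of Theorem \ref{fail} and Corollaries \ref{matrix} and \ref{infinite}}
\begin{proof}[Proof of Theorem \ref{fail}]
Let $\Omega=\mathbb F_2^N$. Let $u_1,\ldots,u_{d-1}$ be the standard basis of $\mathbb F_2^{d-1}$, and let $u_d$ be their sum. Any $d-1$ of these vectors form a basis. For $z\in\Omega^{d-1}=\Omega\otimes\mathbb F_2^{d-1}$ let
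\[
 \pi_l(z)=\{z+y\otimes u_l:y\in\Omega\}
\]
be the line through $z$ in direction $u_l$. Let $V_l$ be the set of lines in this direction. Put $a_e=1$ if $e=(\pi_1(z),\ldots,\pi_d(z))$ for some $z$, and $a_e=0$ otherwise. The edges correspond bijectively to the points of $\Omega^{d-1}$.

Fix $k$. After a change of basis, the maps $\pi_l$, $l\ne k$, are the maps that forget one coordinate. The Loomis--Whitney inequality \cite{LW}, in its functional form, gives
\[
 \sum_z\prod_{l\ne k}f_l(\pi_l(z))\le\prod_{l\ne k}\norm{f_l}_{d-2}\qquad(f_l\ge0).
\]
The exponent conjugate to $d-1$ is $\rho=(d-1)/(d-2)\le2$. For $x\in\BB$, apply H\"older's inequality on $V_k$ and bound the $\ell_2$ norm in \eqref{D} by the $\ell_\rho$ norm. Since $\rho(d-2)=d-1$, we get
\[
 \sum_{v\in V_k}t_v(x)\le\Big(\sum_z\prod_{l\ne k}|x_{\pi_l(z)}|^\rho\Big)^{1/\rho}\le1.
\]
Thus $D(A)\le d$.

A signing is a two-coloring of the words of length $N$ over the alphabet $\mathbb F_2^{d-1}$. Fix $r$. By the multidimensional Hales--Jewett theorem \cite{HJ}, if $N$ is large, then every two-coloring has a monochromatic combinatorial subspace of dimension $r$. Such a subspace has the form $Z=z_0+H^{d-1}$, where $H\subseteq\Omega$ is spanned by the indicators of $r$ disjoint nonempty sets of coordinates. Each set $\pi_l(Z)$ has $|H|^{d-2}$ elements. If $\pi_1(z)\in\pi_1(Z)$ and $\pi_2(z)\in\pi_2(Z)$, then $z\in Z$. Testing the form on the normalized indicators of the sets $\pi_l(Z)$ therefore gives
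\[
 \norm{A\circ\eps}\ge|H|^{d-1}\,|H|^{-d(d-2)/(d-1)}=2^{r/(d-1)}.
\]
Since $r$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrix}]
Take $(p_1,p_2)=(q',p)$, with $V_1$ the rows and $V_2$ the columns. By duality,
\[
 \sup_{x\in\BB}\sum_{v\in V_1}t_v(x)
 =\sup_{\norm y_p\le1}\Big\|\Big(\big(\textstyle\sum_ja_{ij}^2y_j^2\big)^{1/2}\Big)_i\Big\|_q
 =\norm{A\circ A}_{p/2\to q/2}^{1/2}.
\]
The sum over $V_2$ gives the other term in the same way. Thus the right-hand side in the corollary lies between $D(A)$ and $2D(A)$, and the lower bound is \eqref{lower}. If $p>1$ and $q<\infty$, the upper bound is Theorem~\ref{signs}. If $p=1$, the norm of every signing is the largest $\ell_q$ norm of a column, which is at most $D(A)$. The case $q=\infty$ follows by transposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
Necessity follows from \eqref{lower}. Suppose that $D=\sup_ND(A_N)<\infty$. Let $\Sigma_N$ be the set of $\eps\in\{-1,1\}^{\mathbb N^d}$ with $\norm{(A\circ\eps)_N}\le CD$. By Theorem~\ref{signs} or Corollary~\ref{matrix}, these sets are nonempty for a suitable $C$ independent of $N$. They are compact and decrease with $N$. Any $\eps$ in their intersection makes $A\circ\eps$ bounded.
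\end{proof}

\end{document}
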